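\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,booktabs,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Dg}{\Delta_{\rm grav}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{center}
{\LARGE\textsc{The Complete $\mathcal R^2$ Threshold\\[0.3cm] of Heterotic Strings without Supersymmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the moduli dependence of the one-loop $\mathcal R^2$ coupling in tachyon-free four-dimensional heterotic vacua from a combination of three-point amplitudes that needs no short-distance regulator. Once supersymmetry is broken, the known helicity supertrace formula is incomplete. The missing term is the vacuum amplitude weighted by the real analytic Eisenstein series $E(2,\tau)$. With it, the threshold reproduces the trace anomalies of fields of spin up to two with no adjustable constant. For order-two Scherk-Schwarz reductions of arbitrary K3 vacua, smooth or orbifold, we obtain a universal form of the threshold and its large volume expansion to all orders. The expansion stops at the third inverse power of the volume and depends on the model through two integers.
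\end{abstract}

\section{Introduction}

Much of what is known about loop corrections in String Theory comes from vacua with unbroken supersymmetry. There, the sum over spin structures removes most of the worldsheet contractions, and the corrections to gauge and gravitational couplings reduce to helicity supertraces \cite{Kap,DKL,AGN1,AGN2}. The Scherk-Schwarz mechanism \cite{SS,Rohm,KP} breaks supersymmetry while keeping the worldsheet theory under exact control, and so allows one to ask which of these formulae survive.

For gauge couplings, differences of thresholds were found to remain universal in a large class of orbifolds \cite{AFT}. The gravitational case was taken up by Florakis \cite{F}, using the curved background of Kiritsis and Kounnas \cite{KK}. The outcome was that the $\mathcal R^2$ threshold keeps its supersymmetric form,
\begin{equation}
\Dg^{(0)}=\int_{\mathcal F}\frac{d^2\tau}{\tau_2}\ \Str\left[\Big(\lambda_L^2-\frac1{12}\Big)\Big(\lambda_R^2-\frac1{12}+\frac1{4\pi\tau_2}\Big)\,q^h\bar q^{\bar h}\right],
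\label{old}
\end{equation}
where $\lambda_{L,R}$ are the left- and right-moving helicities. On this basis, \cite{F} obtained a universal decomposition of the threshold for Scherk-Schwarz orbifolds and extracted its linear and logarithmic growth with the volume. Later work has addressed the linear growth of gauge thresholds in chiral models \cite{FR2} and the parametric scaling of higher-derivative couplings for general internal theories \cite{ABLL}.

There is a simple reason to doubt that \eqref{old} is the full coefficient of the Riemann tensor squared. A real scalar of small mass $m$ contributes $-\frac1{144}\log m^2$ to it, whereas the heat kernel gives $-\frac1{90}\log m^2$ in the same normalisation. The mismatch cancels within supermultiplets. Indeed, Antoniadis, Gava and Narain \cite{AGN1} already noted that the trace anomaly of massless fields is a factorised helicity trace plus a multiple of $n_B-n_F$, the number of bosonic minus fermionic states. That term vanishes in the supersymmetric vacua they studied. To our knowledge, its counterpart for the full string spectrum has not been determined.

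In this paper we compute it. The result is
\begin{equation}
\Dg=\Dg^{(0)}+\frac{3}{8\pi^4}\int_{\mathcal F}\frac{d^2\tau}{\tau_2^3}\,E(2,\tau)\ \Str\, q^h\bar q^{\bar h}\,,\qquad
E(s,\tau)=\frac12\sum_{(m,n)\neq(0,0)}\frac{\tau_2^s}{|m+n\tau|^{2s}}\,.
\label{new}
\end{equation}
It holds for any tachyon-free vacuum with a compact internal theory, along any modulus that preserves a right-moving gauge current. As in \cite{DKL,AGN1}, the couplings are defined by on-shell amplitudes, which leave an additive moduli-independent constant undetermined. The dilaton is defined so that gauge thresholds take their standard form. We also give a version of \eqref{new} that does not depend on this convention.

We then apply \eqref{new} to Scherk-Schwarz reductions on a two-torus. We show that universality requires no orbifold description of K3: the threshold consists of two supersymmetric indices and of the vacuum amplitude integrated against one fixed kernel. We evaluate it at large volume up to exponentially small terms, with the result \eqref{final}. The Eisenstein term changes the logarithmic growth whenever $n_B\neq n_F$. It also produces power corrections that are present in every model of this class, including those with $n_B=n_F$.

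The plan is as follows. In section \ref{SecAmp} we compute the relevant three-point functions. In section \ref{SecThr} we deduce \eqref{new} and subject it to two independent checks. In section \ref{SecOrb} we decompose the Scherk-Schwarz threshold into modular orbits and work out the prototype model of \cite{AFT,F}. Section \ref{SecLV} contains the universal form and its large volume expansion.

\section{Three-point function method}\label{SecAmp}

\subsection{Traces and couplings}

We take the left-movers to be supersymmetric and set $\alpha'=2$, $q=e^{2\pi i\tau}$, $h=L_0-\frac12$ and $\bar h=\bar L_0-1$. The symbol $\Str$ denotes the trace over GSO-projected light-cone states, level-matched or not, with a minus sign for spacetime fermions. The partition function is a sum over the even spin structures, and the one-loop potential $V$ is its integral over the fundamental domain $\mathcal F$,
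\begin{equation}
Z=\Str\,q^h\bar q^{\bar h}=\sum_{\nu=2,3,4}Z_\nu\,,\qquad -V=\frac1{128\pi^4}\int_{\mathcal F}\frac{d^2\tau}{\tau_2^3}\,Z\,.
\label{vac}
\end{equation}
At large $\tau_2$ the integral over $\tau_1$ is always performed first.

Inserting $e^{2\pi i(v\lambda_L-\bar v\lambda_R)}$ multiplies $Z_\nu$ by $|\xi(v)|^2\vartheta_\nu(v)/\vartheta_\nu(0)$, where $\xi(v)=\vartheta_1'(0)\sin(\pi v)/\pi\vartheta_1(v)$, see for instance \cite{Greg}. Expanding to second order and using the heat equation gives the replacement rules
\begin{equation}
\lambda_L^2-\frac1{12}\ \to\ \ell_\nu\equiv\frac1{i\pi}\,\partial_\tau\log\frac{\vartheta_\nu}{\eta}\,,\qquad
\lambda_R^2-\frac1{12}\ \to\ -\frac{\bar E_2}{12}\,.
\label{rules}
\end{equation}
The odd spin structure gives an odd function of $v$ and drops out. With $\hat E_2=E_2-3/\pi\tau_2$, the insertion in \eqref{old} is therefore $-\ell_\nu\hat{\bar E}_2/12$, which is the form used in section 5 of \cite{F}.

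Let $\phi$ be a tree-level modulus of the internal theory. Let $\bar J$ be a right-moving Cartan current of a gauge factor with level $k_a$, having regular operator product with the marginal operator of $\phi$. We normalise it as $\bar J(\bar z)\bar J(0)\sim k_a/\bar z^2$ and call its charge $Q_a$. The couplings of interest are
\begin{equation}
\mathcal L_{\rm 1-loop}\supset\frac1{64\pi^2}\Big[\Dg(\phi)\,\mathcal R^2-\Delta_a(\phi)\,F^a_{\mu\nu}F^{a\,\mu\nu}\Big]\,,
\label{Leff}
\end{equation}
where $\mathcal R^2=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$. Following \cite{DKL,AGN1}, we extract their $\phi$-derivatives from the parity-even amplitudes of $\phi$ with two gravitons or two gauge bosons. These come from the even spin structures.

The vertex operators in the zero picture are
\begin{equation}
\begin{split}
V_h&=(i\epsilon\cdot\partial X+p\cdot\psi\,\epsilon\cdot\psi)\ i\epsilon\cdot\bar\partial X\ e^{ip\cdot X}\,,\\
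V_A&=(i\epsilon\cdot\partial X+p\cdot\psi\,\epsilon\cdot\psi)\ k_a^{-1/2}\bar J\ e^{ip\cdot X}\,,\\
V_\phi&=(\mathcal O+p\cdot\psi\,\chi)\ e^{ip\cdot X}\,.
\end{split}
\end{equation}
Here $\chi$ is the superpartner of $\mathcal O$, and inserting $\int d^2z\,\mathcal O$ acts as $\partial_\phi$. Our measure is such that the torus has area $\tau_2$. The first two operators are inserted as $\frac1\pi\int d^2z\,V$, which corresponds in the sigma model to the waves $h_{\mu\nu}=2\epsilon_\mu\epsilon_\nu e^{ip\cdot x}$ and $A_\mu=\pm\sqrt{2/k_a}\,\epsilon_\mu e^{ip\cdot x}$.

We use complex momenta, and give particles 1 and 2 the same helicity and the same reference spinor. Then
\begin{equation}
p_i\cdot p_j=0\,,\qquad \epsilon_i\cdot\epsilon_j=0\,,\qquad\epsilon_i\cdot p_i=0\,,\qquad \kappa\equiv(\epsilon_1\cdot p_2)(\epsilon_2\cdot p_1)\propto[12]^2\neq0\,.
\label{kin}
\end{equation}
In terms of $\mathsf F_{\mu\nu}=i(p_\mu\epsilon_\nu-p_\nu\epsilon_\mu)$, the linearised curvature is $-\mathsf F_{\mu\nu}\mathsf F_{\rho\sigma}$, and $\mathsf F^{(1)}_{\mu\nu}\mathsf F^{(2)\mu\nu}=2\kappa$. The couplings \eqref{Leff} thus correspond to the amplitudes
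\begin{equation}
\mathcal A_{hh\phi}=\frac{\kappa^2}{8\pi^2}\,\partial_\phi\Dg\,,\qquad
\mathcal A_{AA\phi}=-\frac{\kappa}{8\pi^2}\,\frac{\partial_\phi\Delta_a}{k_a}\,.
\label{match}
\end{equation}
Both amplitudes also contain a reducible graph, in which $\phi$ mixes at one loop with the dilaton. At tree level the dilaton couples to $\mathcal R^2-\sum_ak_aF_a^2$, so this graph cancels in $\Dg-\Delta_a/k_a$. The same combination was used in the supersymmetric case in \cite{AGN2}.

\subsection{Worldsheet correlators}

The propagators on the torus are $\langle X^\mu X^\nu\rangle=-\eta^{\mu\nu}G$ and $\langle\psi^\mu\psi^\sigma\rangle=\eta^{\mu\sigma}S_\nu$, with
\begin{equation}
f(z)\equiv\partial G=\partial\log\vartheta_1(z)+2\pi i\,\frac{{\rm Im}\,z}{\tau_2}\,,\qquad S_\nu(z)^2=\wp(z)-4\pi^2\ell_\nu\,,
\label{props}
\end{equation}
where $\wp$ is the Weierstrass function. We write $f_{ij}=f(z_i-z_j)$, and likewise for other functions.

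The kinematics \eqref{kin} leave very few contractions. The Koba-Nielsen factor equals one. Contractions among $\epsilon_i\cdot\partial X$ and $\epsilon_j\cdot\bar\partial X$ vanish, including those between left- and right-movers. The term $p\cdot\psi\,\chi$ in $V_\phi$ leaves an odd number of spacetime fermions and does not contribute. Each $i\epsilon_i\cdot\partial X$ must then contract with the exponentials, and is replaced by $\sum_j\epsilon_i\cdot p_j\,f_{ij}$. By momentum conservation, the left-movers give
\begin{equation}
\kappa\,\big(B+S_\nu(z_{12})^2\big)\,,\qquad B=(f_{12}-f_{13})(f_{21}-f_{23})\,,
\label{left}
\end{equation}
for gravitons and gauge bosons alike. In a supersymmetric vacuum $B$ drops out of \eqref{left}, because it multiplies $\sum_\nu Z_\nu=0$. Here it must be kept.

For gravitons the right-movers give $\kappa\bar B$, and the internal theory gives $\langle\mathcal O\rangle=\partial_\phi Z_\nu/\tau_2$. For gauge bosons we need $\langle\bar J(\bar z_1)\bar J(\bar z_2)\mathcal O(z_3)\rangle$. It is elliptic in $\bar z_1$, and its only singularity is the double pole at $\bar z_2$. It therefore equals $k_a\bar\wp_{12}\langle\mathcal O\rangle$ plus a term independent of $z_1$, which is constant by symmetry and translation invariance. The constant is fixed by integrating both currents along the $A$-cycle, where $\bar J$ has period $-2\pi iQ_a$ and $\wp$ has period $-\pi^2E_2/3$. Hence the two currents amount to the insertion
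\begin{equation}
k_a^{-1}\,\bar J(\bar z_1)\bar J(\bar z_2)\ \to\ \bar\wp_{12}-4\pi^2r\,,\qquad r=\frac{Q_a^2}{k_a}-\frac{\bar E_2}{12}\,,
\label{JJ}
\end{equation}
inside the trace $\partial_\phi Z_\nu/\tau_2$.

Let $\av{\cdots}$ denote the average over the positions $z_i$. The two integrated vertices supply a factor $\tau_2^2/\pi^2$ relative to \eqref{vac}. Forming $8\pi^2(\mathcal A_{hh\phi}/\kappa^2+\mathcal A_{AA\phi}/\kappa)$ from \eqref{match}--\eqref{JJ}, we obtain
\begin{equation}
\partial_\phi\Big(\Dg-\frac{\Delta_a}{k_a}\Big)=\frac1{16\pi^4}\int_{\mathcal F}\frac{d^2\tau}{\tau_2}\ \partial_\phi\sum_\nu\av{(W-4\pi^2\ell_\nu)(\bar W-4\pi^2r)}\,Z_\nu\,,\qquad W=B+\wp_{12}\,.
\label{comb}
\end{equation}
The same function $W$ appears on both sides of the string.

\subsection{Integration over the punctures}

We now show that $W$ is bounded and that
\begin{equation}
\av{W}=0\,,\qquad \av{|W|^2}=3\sum_{\omega\neq0}\frac1{|\omega|^4}\,,\qquad\omega\in\mathbb Z+\tau\mathbb Z\,.
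\label{averages}
\end{equation}
The tools are those familiar from the low energy expansion of genus-one amplitudes \cite{GV,GKS}, and we include the details for completeness.

The function $f$ differs from the Weierstrass zeta function by a real-linear function of $z$. Since $z_{12}+z_{23}+z_{31}=0$, the classical addition theorem for the zeta function gives
\begin{equation}
(f_{12}+f_{23}+f_{31})^2=\wp_{12}+\wp_{23}+\wp_{31}\,.
\end{equation}
In terms of the even function $g=\frac12(f^2-\wp)$, this reads $f_{12}f_{23}+f_{23}f_{31}+f_{31}f_{12}=-g_{12}-g_{23}-g_{31}$. As $f$ is odd, $B=-(f_{12}+f_{31})(f_{12}+f_{23})=-f_{12}^2+g_{12}+g_{23}+g_{31}$, and so
\begin{equation}
W=g_{13}+g_{23}-g_{12}\,.
\label{W}
\end{equation}
Near the origin,
\begin{equation}
f=\frac1z-\frac{\pi^2}3\hat E_2\,z-\frac{\pi}{\tau_2}\,\bar z+O(z^3)\,,\qquad g=-\frac{\pi^2}3\hat E_2-\frac\pi{\tau_2}\,\frac{\bar z}{z}+O(|z|^2)\,.
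\label{short}
\end{equation}
Thus $g$ and $W$ are bounded. The same expansion shows that the poles cancel in $u=\frac16(f^3-3f\wp-\wp')$, which is bounded too. No delta functions then arise in differentiating $g$ or $u$, and
\begin{equation}
\bar\partial f=\pi\delta^2(z)-\frac\pi{\tau_2}\,,\qquad\bar\partial g=-\frac\pi{\tau_2}\,f\,,\qquad\bar\partial u=-\frac\pi{\tau_2}\,g\,.
\end{equation}
The last equation shows that $g$ has zero average. Expanding the first two in the plane waves $e_\omega=\exp[\pi(\omega\bar z-\bar\omega z)/\tau_2]$, we find that for $\omega\ne0$ the Fourier coefficients of $f$ and $g$ are $1/\omega$ and $-1/\omega^2$. Parseval's identity gives $\av{|g|^2}=\sum_{\omega\neq0}|\omega|^{-4}$. Finally, any two of the three differences $z_{ij}$ are independent integration variables, so the cross terms in $|W|^2$ average to zero. This proves \eqref{averages}.

The boundedness of $W$ matters. Three-point amplitudes can hide finite terms in which a kinematic zero multiplies a pole from colliding vertices. If we move off shell to $s=p_1\cdot p_2\neq0$, keeping the other conditions on particles 1 and 2, the only change in \eqref{comb} is a factor $e^{s(G_{12}-G_{13}-G_{23})}$. It multiplies a bounded function, so at each $\tau$ the limit $s\to0$ is smooth and there are no such terms.

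The two amplitudes taken separately behave differently. By \eqref{short} they contain $\mp W\bar\wp_{12}\sim\mp\pi/\tau_2|z_{12}|^2$, which produces a pole in $s$ with residue proportional to $\partial_\phi V$. This is the dilaton exchange mentioned above. The corresponding logarithmic divergence of the bosonic sigma model on the torus was computed in \cite{AMT}.

\section{The complete $\mathcal R^2$ threshold}\label{SecThr}

It is convenient to normalise the lattice sum in \eqref{averages} to unity at the cusp. With $y=\pi\tau_2$, the standard Fourier expansion of the Eisenstein series reads
\begin{equation}
\mathcal E\equiv\frac{45}{\pi^4}\sum_{\omega\ne0}\frac1{|\omega|^4}=\frac{90\,E(2,\tau)}{\pi^4\tau_2^2}
=1+\frac{45\,\zeta(3)}{y^3}+\frac{45}{y^2}\sum_{n\geq1}\sigma_{-3}(n)\Big(2n+\frac1y\Big)(q^n+\bar q^n)\,.
\label{Eexp}
\end{equation}
Substituting \eqref{averages} into \eqref{comb}, using \eqref{rules} and integrating in $\phi$, we arrive at
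\begin{equation}
\Dg-\frac{\Delta_a}{k_a}=\int_{\mathcal F}\frac{d^2\tau}{\tau_2}\ \Str\left[\Big(\lambda_L^2-\frac1{12}\Big)\Big(\lambda_R^2-\frac1{12}+\frac{Q_a^2}{k_a}\Big)+\frac{\mathcal E}{240}\right]q^h\bar q^{\bar h}\,.
\label{invariant}
\end{equation}
Here and below, the logarithmic divergence due to massless states is subtracted, and equalities between thresholds hold up to moduli-independent constants.

No other divergence occurs. All states have $h\geq-\frac12$, $\bar h\geq-1$ and $h-\bar h\in\mathbb Z$. A state with both weights negative would be level-matched, and hence a physical tachyon. After multiplication by \eqref{Eexp} and integration over $\tau_1$, each state comes with the factor $e^{-4\pi\tau_2\max(h,\bar h)}$, which therefore never grows.

Equation \eqref{invariant} is insensitive to one-loop redefinitions of the dilaton, which add a common function of the moduli to $\Dg$ and to all $\Delta_a/k_a$. We fix this freedom in the usual way \cite{Kap,KK,FR2}, by taking
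\begin{equation}
\Delta_a=\int_{\mathcal F}\frac{d^2\tau}{\tau_2}\ \Str\,\Big(\frac1{12}-\lambda_L^2\Big)\Big(Q_a^2-\frac{k_a}{4\pi\tau_2}\Big)\,q^h\bar q^{\bar h}\,.
\label{gauge}
\end{equation}
The charges then cancel, and we are left with
\begin{equation}
\Dg=\int_{\mathcal F}\frac{d^2\tau}{\tau_2}\ \Str\left[\Big(\lambda_L^2-\frac1{12}\Big)\Big(\lambda_R^2-\frac1{12}+\frac1{4\pi\tau_2}\Big)+\frac{\mathcal E(\tau)}{240}\right]q^h\bar q^{\bar h}\,,
\label{master}
\end{equation}
which is \eqref{new}. The new term is modular invariant by itself, since $Z/\tau_2$ and $\tau_2^2\mathcal E$ are, and it vanishes when supersymmetry is unbroken. It cannot be removed by shifting it into the gauge thresholds, as neutral particles would then contribute to the gauge beta functions.

The background used to derive \eqref{old} is not Ricci-flat, and carries torsion and a dilaton gradient. As stressed in \cite{ABLL}, it probes only particular combinations of tensor contractions. We have not identified the combination that \eqref{old} measures. The following two checks, which play no role in the derivation, confirm that the coefficient of the Riemann tensor squared is \eqref{master}.

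\subsection{The trace anomaly}

A light state of mass $m$ contributes $-b\log m^2$ to \eqref{master}, where
\begin{equation}
b=(-1)^F\left[\Big(\lambda_L^2-\frac1{12}\Big)\Big(\lambda_R^2-\frac1{12}\Big)+\frac1{240}\right].
\label{b}
\end{equation}
In field theory, the sum of $b$ over the states of a field is the coefficient of $\mathcal R^2/32\pi^2$ in its on-shell trace anomaly. The known values of $360\,b$ are $4$, $7$, $-52$, $-233$ and $848$ for spins $0,\frac12,1,\frac32$ and $2$, and $364$ for a two-form \cite{Duff}. The two terms of \eqref{b} contribute to $360\,b$ as follows.
\begin{center}
\begin{tabular}{llrrl}
\toprule
fields & $(\lambda_L,\lambda_R)$ & first term & second term & sum\\
\midrule
real scalar & $(0,0)$ & $5/2$ & $3/2$ & $4$\\
Weyl fermion & $(\pm\frac12,0)$ & $10$ & $-3$ & $7$\\
vector & $(\pm1,0)$ or $(0,\pm1)$ & $-55$ & $3$ & $-52$\\
gravitino, dilatino & $(\pm\frac12,\pm1)$ & $-220$ & $-6$ & $-233+7$\\
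graviton, two-form, dilaton & $(\pm1,\pm1)$ & $1210$ & $6$ & $848+364+4$\\
\bottomrule
\end{tabular}
\end{center}
All five sums agree with field theory, while the first term alone agrees in no case. That the anomalies can be arranged in this form is the observation of \cite{AGN1}. Here both the number $1/240$ and the overall normalisation come out of the worldsheet computation.

\subsection{The tidal zero-point energy}

The term $\zeta(3)/y^3$ in \eqref{Eexp} has no point-particle origin, but a semiclassical argument accounts for it. Consider a string with centre-of-mass momentum $p$ in a weakly curved Ricci-flat space. Tidal forces shift its oscillator frequencies to $\sqrt{n^2+\mathcal M}$, with $\mathcal M_{\mu\nu}=\alpha'^2R_{\mu\rho\nu\sigma}p^\rho p^\sigma$ \cite{dVS}. Since $\mathcal M$ is traceless, the zero-point energy $\sum_{n\geq1}{\rm tr}\sqrt{n^2+\mathcal M}$ changes by $-\frac18\zeta(3)\,{\rm tr}\mathcal M^2$.

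We average over $p$ with weight $e^{-tp^2}$, where $t=\alpha'y$. Using $R_{\mu\rho\nu\sigma}R^{\mu\sigma\nu\rho}=\frac12\mathcal R^2$, one finds $\langle{\rm tr}\mathcal M^2\rangle=3\alpha'^4\mathcal R^2/8t^2$. The vacuum integrand then changes by the relative amount
\begin{equation}
2y\cdot\frac{\zeta(3)}8\,\langle{\rm tr}\mathcal M^2\rangle=\frac{t^2\mathcal R^2}2\cdot\frac{3\,\zeta(3)}{16\,y^3}\,.
\end{equation}
By \eqref{vac} and \eqref{Leff}, the factor multiplying $t^2\mathcal R^2/2$ should appear in the bracket of \eqref{master}. It does, since $45/240=3/16$.

\section{Scherk-Schwarz orbits and a prototype model}\label{SecOrb}

Consider any perturbative six-dimensional heterotic vacuum with eight supercharges and a compact internal theory, such as a smooth K3 with a stable bundle. Let $\rho$ be a symmetry with $\rho^2=1$ that commutes with the left-moving $\mathcal N=4$ superconformal algebra. The choice $\rho=1$ is allowed. We compactify on a two-torus with moduli $T,U$ and divide by $(-1)^F\rho\,\delta$, where $\delta$ is the translation by half of the first period. We assume that this quotient is modular invariant.

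Let $\Lambda=\mathbb Z+U\mathbb Z$. The shifted lattice sums are
\begin{equation}
\Gamma_{2,2}[^H_G]=T_2\sum_{n\in\Lambda+\frac H2}\ \sum_{m\in\Lambda+\frac G2}e^{-2\pi iT_1D-\pi T_2\mathcal Q}\,,\qquad
\mathcal Q=\frac{|m+\tau_1n|^2+\tau_2^2|n|^2}{\tau_2U_2}\,,\quad D=\frac{{\rm Im}(\bar nm)}{U_2}\,.
\label{lattice}
\end{equation}
With $d\mu=d^2\tau/\tau_2^2$, the threshold becomes
\begin{equation}
\Dg=\frac12\int_{\mathcal F}d\mu\sum_{H,G=0,1}\Gamma_{2,2}[^H_G]\,\Phi[^H_G]\,,
\label{sectors}
\end{equation}
where $\Phi[^H_G]$ is the supertrace in \eqref{master}, taken in the six-dimensional theory with boundary conditions twisted by $(-1)^F\rho$. The sectors $[^1_0]$ and $[^1_1]$ are modular images of $[^0_1]$, so there are two orbits. From now on all traces refer to the six-dimensional theory.

\subsection{The unshifted orbit}

The sector $[^0_0]$ is supersymmetric, and the Eisenstein term drops out. What remains is the new supersymmetric index. We shall use the standard fact \cite{AGN2,HM} that it receives no contribution from long representations of the left-moving algebra, and a $q$-independent one from short representations. This remains true when $\rho$ is inserted, so that
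\begin{equation}
\bar F_\rho=\Str\Big[\rho\,\Big(\lambda_L^2-\frac1{12}\Big)q^h\bar q^{\bar h}\Big]
\end{equation}
is anti-holomorphic. For $\rho=1$ it has weight $-2$ under the full modular group and begins with $\bar q^{-1}$, and hence equals $\bar E_4\bar E_6/\bar\eta^{24}=\bar q^{-1}-240+\ldots$ Therefore
\begin{equation}
\Phi[^0_0]=-\frac1{12}\,\frac{\hat{\bar E}_2\bar E_4\bar E_6}{\bar\eta^{24}}\,.
\label{Phi0}
\end{equation}

\subsection{The shifted orbit}

In the sector $[^0_1]$, the insertion of $(-1)^F$ turns supertraces into ordinary traces. For any operator $\mathcal X$,
\begin{equation}
\Tr\,[\rho\,\mathcal Xq^h\bar q^{\bar h}]=\Str\,[\rho\,\mathcal Xq^h\bar q^{\bar h}]+2\,\Tr_{\rm R}[\rho\,\mathcal Xq^h\bar q^{\bar h}]\,,
\end{equation}
where the last trace runs over spacetime fermions. For $\mathcal X=1$ the supertrace vanishes, so the partition function of this sector is
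\begin{equation}
Z_\rho\equiv\Tr\,[\rho\,q^h\bar q^{\bar h}]=2\,\Tr_{\rm R}[\rho\,q^h\bar q^{\bar h}]\,.
\end{equation}
Now take $\mathcal X=\lambda_L^2-\frac1{12}$. The Ramond sector contains only one even spin structure, so by \eqref{rules} the insertion simply multiplies $\Tr_{\rm R}$ by $\ell_2$. From $\vartheta_2=2\eta(2\tau)^2/\eta(\tau)$ one finds $\ell_2=-X_2/6$, where $X_2=E_2(\tau)-2E_2(2\tau)$. It follows that
\begin{equation}
\Phi[^0_1]=-\frac{\hat{\bar E}_2}{12}\Big(\bar F_\rho-\frac{X_2}6\,Z_\rho\Big)+\frac{\mathcal E}{240}\,Z_\rho\,.
\label{Phi1}
\end{equation}
No free field realisation of the internal theory was needed.

\subsection{The prototype model}

The model of \cite{AFT,F} is $T^4/\mathbb Z_2$ with the standard embedding in ${\rm E}_8\times{\rm E}_8$, and $\rho$ is the sign of the spinor weights in both factors. With this sign, the theta series of an ${\rm E}_8$ lattice is $\frac12(\vartheta_3^8+\vartheta_4^8-\vartheta_2^8)=\vartheta_3^4\vartheta_4^4$. It becomes $\frac12\vartheta_3^2\vartheta_4^2(\vartheta_3^4+\vartheta_4^4)$ when the $\mathbb Z_2$ generator is inserted, and $\frac12\vartheta_2^2\vartheta_3^2\vartheta_4^4$ in the twisted sector.

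In the untwisted sector the left-moving trace is $\vartheta_2^4/\eta^{12}$. With the generator inserted it vanishes, while the left-moving helicity supertrace equals $2$. Each of the 16 fixed points gives the left-moving trace $\vartheta_2^4\vartheta_3^4/4\eta^{12}$ and the right-moving trace $2\bar\vartheta_3^4\bar\vartheta_4^4/\bar\eta^{12}$. The latter has only half-integer powers of $\bar q$. The orbifold projection thus keeps the half-integer part $\vartheta_2^8/8\eta^{12}$ of the former, and the twisted sector does not contribute to $\bar F_\rho$. Altogether,
\begin{equation}
Z_\rho=\frac{\vartheta_2^4}{2\eta^{12}}\,\Gamma_{4,4}\,\frac{\bar\vartheta_3^8\bar\vartheta_4^8}{\bar\eta^{24}}+\frac{4\vartheta_2^8}{\eta^{12}}\,\frac{\bar\vartheta_3^4\bar\vartheta_4^4}{\bar\eta^{12}}\,,\qquad
\bar F_\rho=-\frac{\bar X_2\,\bar\vartheta_3^8\bar\vartheta_4^8}{\bar\eta^{24}}\,,
\label{proto}
\end{equation}
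where $\Gamma_{4,4}$ is the Narain sum of $T^4$.

To compare with \cite{F}, one uses $E_6=X_2(3E_4-4X_2^2)$, $4X_2^2-E_4=3\vartheta_3^4\vartheta_4^4$ and $E_4-X_2^2=\frac34\vartheta_2^8$. If $\mathcal E$ is omitted, $\bar F_\rho$ reproduces orbit III of that paper and the two terms of $Z_\rho$ reproduce orbits II and IV, with the same coefficients. The complete threshold is obtained by replacing $X_2\hat{\bar E}_2$ with $X_2\hat{\bar E}_2+\frac3{10}\mathcal E$ in orbits II and IV.

\section{Universality and large volume expansion}\label{SecLV}

We insert \eqref{Phi0} and \eqref{Phi1} into \eqref{sectors}, and trade the three shifted sectors for the fundamental domain $\mathcal F_0(2)$ of $\Gamma_0(2)$. This gives the universal form
\begin{equation}
\begin{split}
\Dg=&-\frac1{24}\int_{\mathcal F}d\mu\ \Gamma_{2,2}[^0_0]\,\frac{\hat{\bar E}_2\bar E_4\bar E_6}{\bar\eta^{24}}-\frac1{24}\int_{\mathcal F_0(2)}d\mu\ \Gamma_{2,2}[^0_1]\,\hat{\bar E}_2\bar F_\rho\\
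&+\frac1{144}\int_{\mathcal F_0(2)}d\mu\ \Gamma_{2,2}[^0_1]\,\Big(X_2\hat{\bar E}_2+\frac3{10}\,\mathcal E\Big)\,Z_\rho\,.
\end{split}
\label{universal}
\end{equation}
The first line is BPS saturated. In the second, the model enters only through the function $Z_\rho$ that also determines the one-loop potential.

We now evaluate \eqref{universal} for $T_2\gg1$, keeping $U$ and the six-dimensional vacuum fixed. Besides the gravity and tensor multiplets, on which $\rho=1$, the massless six-dimensional spectrum consists of vector multiplets and hypermultiplets. Let $\delta_V$ and $\delta_H$ be their numbers, counted with the sign $\rho$.

All six-dimensional states have $h\geq0$. At $h=0$, a vector multiplet has eight left-moving states with $\Str\,\lambda_L^2=1$, and a hypermultiplet has eight with $\Str\,\lambda_L^2=-1$. The left-moving states of the vector multiplet also pair with the right-moving vacuum, and with the four transverse oscillators that make up the gravity and tensor multiplets. Hence
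\begin{equation}
\bar F_\rho=\frac1{\bar q}+(4+\delta_V-\delta_H)+\ldots\,,\qquad Z_\rho=\frac8{\bar q}+8d+\ldots\,,\qquad d=4+\delta_V+\delta_H\,,
\label{ground}
\end{equation}
where the omitted terms contain a positive power of $q$ or $\bar q$. The massless four-dimensional spectrum has $n_B-n_F=4d$.

Combining \eqref{ground} with \eqref{Eexp}, with $X_2=-1+O(q)$ and with $-\hat{\bar E}_2/12=-\frac1{12}+\frac1{4y}+2\bar q+\ldots$, we find up to exponentially decaying terms
\begin{equation}
\int_0^1d\tau_1\,\Phi[^0_0]=22-\frac{60}y\,,\qquad\int_0^1d\tau_1\,\Phi[^0_1]=\sum_{j=0}^3\frac{c_j}{y^j}\,,
\label{zeromodes}
\end{equation}
with
\begin{equation}
c_0=\frac{724-29\delta_V+\delta_H}{180}\,,\quad c_1=\frac{28+7\delta_V+\delta_H}{12}\,,\quad c_2=3\,,\quad c_3=\frac32\big(1+\zeta(3)\,d\big)\,.
\label{cj}
\end{equation}
The coefficient $c_2$ and the rational part of $c_3$ arise when the first Fourier mode of $\mathcal E$ meets the unphysical tachyon $8/\bar q$. This is why they do not depend on the model.

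Following \cite{DKL}, we split the sum \eqref{lattice} into three parts. On $\mathcal F$ one has $\Phi[^H_G]=O(e^{3\pi\tau_2})$ and $\mathcal Q\geq\tau_2|n|^2/U_2$. For $T_2$ large enough, the terms with $n\neq0$ are therefore absolutely integrable and may be rearranged freely.

The first part is the term $m=n=0$, which occurs only in the unshifted orbit. Since $\partial_{\bar\tau}\hat E_2=3i/2\pi\tau_2^2$, its integrand is a total derivative \cite{LNSW}, and
\begin{equation}
\int_{\mathcal F}d\mu\,\frac{\hat E_2E_4E_6}{\eta^{24}}=\frac\pi6\left[\frac{E_2^2E_4E_6}{\eta^{24}}\right]_{q^0}=-48\pi\,.
\label{stokes}
\end{equation}
It contributes $2\pi T_2$ to the threshold.

The second part consists of the terms with $D\neq0$. As $D\in\frac12\mathbb Z$, they satisfy $\mathcal Q\geq2|D|\geq1$, and their total is $O(T_2\,e^{-\pi T_2})$.

The remaining terms have $D=0$ and are modular images of those with $n=0$, $m\neq0$. They unfold to the strip and give
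\begin{equation}
\frac{T_2}2\sum_{G=0,1}\ \sum_{0\neq m\in\Lambda+\frac G2}\int_0^L\frac{d\tau_2}{\tau_2^2}\ e^{-\pi T_2|m|^2/\tau_2U_2}\int_0^1d\tau_1\,\Phi[^0_G]\,,
\label{strip}
\end{equation}
where $L\to\infty$ is an infrared cutoff. The terms omitted in \eqref{zeromodes} are $O(e^{-\varepsilon\tau_2})$ at large $\tau_2$, because the spectrum is discrete. At small $\tau_2$ they are $O(e^{C/\tau_2})$, by modular covariance and the bound on $\mathcal F$. Their contribution to \eqref{strip} is thus $O(e^{-c\sqrt{T_2}})$ for some $c>0$.

A term $y^{-j}$ with $j\geq1$ gives an elementary integral. For $G=0$ it contributes $j!\,E(j+1,U)/\pi^{2j+1}T_2^j$. For $G=1$ we write $\Lambda+\frac12$ as the complement of $\Lambda$ in $\frac12(\mathbb Z+2U\mathbb Z)$, which replaces $E$ by
\begin{equation}
\tilde E(s,U)=2^sE(s,2U)-E(s,U)=\frac12\sum_{m\in\Lambda+\frac12}\frac{U_2^s}{|m|^{2s}}\,.
\end{equation}
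For $j=0$ we use Kronecker's limit formula in the form
\begin{equation}
\sum_{0\ne m\in\Lambda}\frac{U_2}{\pi|m|^2}\,e^{-\pi T_2|m|^2/LU_2}=\log L-\log\big(T_2U_2|\eta(U)|^4\big)+{\rm const}+o(1)\,.
\end{equation}
The same subtraction of lattices shows that for $G=1$ the function $\eta(U)$ is replaced by $\eta(2U)^2/\eta(U)=\vartheta_2(U)/2$.

Collecting the three parts, we obtain
\begin{equation}
\begin{split}
\Dg={}&2\pi T_2-11\log\big(T_2U_2|\eta(U)|^4\big)-\frac{724-29\delta_V+\delta_H}{360}\,\log\big(T_2U_2|\vartheta_2(U)|^4\big)\\
&+\frac1{\pi^3T_2}\left[\frac{28+7\delta_V+\delta_H}{12}\,\tilde E(2,U)-60\,E(2,U)\right]\\
&+\frac{6\,\tilde E(3,U)}{\pi^5T_2^2}+\frac{9\,\big[1+\zeta(3)(4+\delta_V+\delta_H)\big]\,\tilde E(4,U)}{\pi^7T_2^3}+O\big(e^{-c\sqrt{T_2}}\big)\,.
\end{split}
\label{final}
\end{equation}
To all orders in $1/T_2$, the choice of K3, of the gauge bundle and of the Scherk-Schwarz action enters only through $\delta_V$ and $\delta_H$. The result also covers models obtained by a further $\mathbb Z_2$ quotient that reverses the Scherk-Schwarz torus, as in the chiral constructions of \cite{FR1,FR2}. The additional sectors do not depend on $T$ and $U$, so the dependence on these moduli is one half of \eqref{final}.

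For the prototype model at a generic point of the $T^4$ moduli space, \eqref{proto} gives $\bar F_\rho=\bar q^{-1}+16+\ldots$ and $d=-8$. Thus $\delta_V=0$ and $\delta_H=-12$. The total coefficient of $-\log T_2$ is $11+\frac{89}{45}=\frac{584}{45}$, whereas \eqref{old} gives $11+\frac{19}9=\frac{590}{45}$. The difference is $(n_B-n_F)/240$ with $n_B-n_F=-32$, as the trace anomaly requires.

The linear term is not affected by the Eisenstein series, so the gravitational decompactification problem pointed out in \cite{F} is present in all these models. Its slope is $2\pi$, while the large volume formula of \cite{F} gives $11\pi/3$. The latter value keeps only the constant Fourier coefficient in \eqref{stokes}. The integral \eqref{stokes} is itself well known, and our slope is consistent with \cite{FR2}.

The last line of \eqref{final} is due entirely to the new term. The gauge integrand in \eqref{gauge} contains at most one inverse power of $y$, so this line appears unchanged in the convention-independent difference \eqref{invariant}. It is of particular interest for models with $n_B=n_F$, whose one-loop potential is exponentially small \cite{FR1}. One might expect a term weighted by the vacuum amplitude to be exponentially small there as well. Instead, setting $d=0$ leaves
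\begin{equation}
\Dg-\Dg^{(0)}=\frac{6\,\tilde E(3,U)}{\pi^5T_2^2}+\frac{9\,\tilde E(4,U)}{\pi^7T_2^3}+O\big(e^{-c\sqrt{T_2}}\big)\,,
\end{equation}
with no model dependence at all. Bose-Fermi degeneracy of the massless spectrum removes the power-like terms from the potential, but not from the $\mathcal R^2$ coupling.

\end{document}
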